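\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[square]{natbib}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Tth}{\mathscr{T}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\Cat}{\Tth\text{-}\mathsf{Cat}}
\newcommand{\Repr}{\Tth\text{-}\mathsf{ReprCat}}
\newcommand{\Lsc}{\Tth\text{-}\mathsf{Lsc}}
\newcommand{\Ex}{\Tth\text{-}\mathsf{Ex}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\op}{\mathrm{op}}

\title{The enriched Vietoris monad via semicontinuous relations}
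\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~Hofmann showed that the lower Vietoris construction extends to the
categories defined by a topological theory, that it forms a monad of
Kock-Z\"oberlein type, and that this monad restricts to representable
objects. We give a short proof of this theorem: the Vietoris space classifies
lower semicontinuous relations up to closure, and the monad is the one induced
by the resulting adjunction. The argument needs no exponentiability, duality,
cocompleteness or downwards open maps. It also removes the hypothesis $T1=1$
and yields both Kleisli categories.
\end{abstract}

\maketitle

\section*{Introduction}

The up-sets of an ordered set $X$, ordered by containment, form an ordered set
$VX$. To see that $V$ is part of a monad there is no need to check any
diagram. Monotone maps
\[
 Y\to VX
\]
correspond to order-compatible relations from $Y$ to $X$, such relations form
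a category, and therefore $V$ comes from an adjunction. The purpose of this
note is to show that the same reasoning applies to topological spaces,
approach spaces and, in general, to $\Tth$-categories for a topological theory
$\Tth=(\mathbb{T},\V,\xi)$.

The result in question is the main theorem of \citep{Hof14}, Theorem~4.19
there: \emph{if $T1=1$, then $X\mapsto VX=(\V^X)^\op$ is part of a monad of
Kock-Z\"oberlein type, both on $\Tth$-categories and $\Tth$-functors and on
representable $\Tth$-categories and pseudo-homomorphisms.} The original proof
builds this monad piece by piece. It obtains $VX$ by dualising an exponential
of $\Tth$-graphs, and verifies by calculation that $V$ preserves
$\Tth$-functors and pseudo-homomorphisms. Representability of $VX$ is reached
through exponentiability, injectivity and total cocompleteness. The
multiplication comes from a characterisation of downwards open
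$\Tth$-functors, after which naturality and associativity remain to be shown.
We replace these steps by one universal property. Compared with ordered sets,
the only obstacle is that a composite of closed-valued relations need not be
closed-valued. It disappears once relations with the same closure are
identified, because on lower semicontinuous relations this is a congruence.

Several ingredients are known. For topological spaces, the correspondence
between semicontinuous relations and maps into hyperspaces is classical (see
\citep{Mic51,CT97}), and the monad is treated directly in \citep{Sch93,FPR21}.
For compact Hausdorff spaces, \citet{Gar20} derives the Vietoris monad from a
weak distributive law. Semicontinuity of $\V$-relations is studied in
\citep{Kou18} under the names ``$T$-open'' and ``$T$-closed''. Closest in
spirit to our universal property is the lifting of Yoneda embeddings to
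algebras in \citep[Section~8]{Kou15}. From \citep{Hof14} itself we take the
description of the structure of $VX$ as a lifting together with the proof of
its transitivity (Proposition~4.4), the criterion for representability
(Proposition~2.8, here in a variant), and the relations which we call exact
(Proposition~8.1). In that paper these relations describe a monad already
constructed, whereas here they serve to construct it. We prove all that we
need; the only result on topological theories taken from the literature is the
extension of $T$ to $\V$-relations, on which the definition of a
$\Tth$-category rests.

We proceed in five steps.
\begin{itemize}
\item Section~\ref{sect:setting} collects the definitions.
\item In Section~\ref{sect:lsc} we form the category of lower semicontinuous
relations up to closure.
\item In Section~\ref{sect:monad} we show that $VX$ classifies these
relations, and obtain the monad on all $\Tth$-categories.
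\item In Section~\ref{sect:repr} we restrict the adjunction to representable
$\Tth$-categories, which completes the proof (Theorem~\ref{thm:main}).
\item Section~\ref{sect:Kleisli} reads off the Kleisli categories.
\end{itemize}

\section{The setting}\label{sect:setting}

We fix a strict topological theory $\Tth=(\mathbb{T},\V,\xi)$ in the sense of
\citep{Hof07}. Its data are a monad $\mathbb{T}=(T,e,m)$ on $\mathsf{Set}$, a
commutative quantale $(\V,\otimes,k)$ with $k\neq\bot$, and a
$\mathbb{T}$-algebra structure $\xi:T\V\to\V$. Its axioms enter only through
the facts stated in II below. \emph{We do not assume $T1=1$.}

\subsection*{I}
We write $\hom(u,-)$ for the right adjoint of $u\otimes-$. A \emph{relation}
$r:X\relto Y$ is a function $X\times Y\to\V$. Relations are ordered pointwise
and composed by
\[
 (s\cdot r)(x,z)=\bigvee_{y}r(x,y)\otimes s(y,z),
\]
and $r^\circ(y,x)=r(x,y)$. A map $f$ is regarded as the relation with value
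$k$ on its graph and $\bot$ elsewhere. Then $(r\cdot f)(z,y)=r(f(z),y)$, and
$f\cdot t\le s$ if and only if $t\le f^\circ\cdot s$.

\subsection*{II}
For a function $\varphi:Z\to\V$, let $\xi_Z(\varphi)$ be the composite of
$T\varphi:TZ\to T\V$ with $\xi$. For a relation $r:X\relto Y$, define
$Tr:TX\relto TY$ by
\begin{equation}\label{eq:ext}
 Tr(\mathfrak{x},\mathfrak{y})=\bigvee\{\xi_{X\times Y}(r)(\mathfrak{w})\mid
 \mathfrak{w}\in T(X\times Y),\ T\pi_1(\mathfrak{w})=\mathfrak{x},\
 T\pi_2(\mathfrak{w})=\mathfrak{y}\}.
\end{equation}
By \citep{Hof07} (see also \citep[Section~1.3]{Hof11}), this assignment agrees
with $T$ on maps, preserves order and composition, and satisfies
\begin{equation}\label{eq:em}
 e_Y\cdot r\le Tr\cdot e_X
 \qquad\text{and}\qquad
 m_Y\cdot TTr=Tr\cdot m_X.
\end{equation}
We omit indices when they are clear from the context.

\subsection*{III}
A \emph{$\Tth$-category} is a set $X$ with a relation $a:TX\relto X$ such that
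\[
 1_X\le a\cdot e\qquad\text{and}\qquad a\cdot Ta\le a\cdot m.
\]
It is \emph{core-compact} if $a\cdot Ta=a\cdot m$. We put $a_0=a\cdot e$, and
always denote the structures of $X$ and $Y$ by $a$ and $b$. A
\emph{$\Tth$-functor} is a map $f:X\to Y$ with $f\cdot a\le b\cdot Tf$.
Parallel maps into $Y$ are preordered by
\[
 f\preceq g\quad\iff\quad k\le b_0(f(x),g(x))\text{ for all }x
 \quad\iff\quad g\le b_0\cdot f,
\]
and $f\simeq g$ means $f\preceq g\preceq f$. This gives the 2-category $\Cat$,
in which $f\dashv g$ means $1\preceq g\cdot f$ and $f\cdot g\preceq 1$. We say
that a monad $(V,h,w)$ is of \emph{Kock-Z\"oberlein type} if $V$ preserves
$\preceq$ and $h_{VX}\dashv w_X\dashv Vh_X$ for all $X$; this is the variance
which occurs in \citep[Theorem~4.19]{Hof14}.

\subsection*{IV}
For a $\Tth$-category $X$, put $\hat a=Ta\cdot m^\circ$. One calls $X$
\emph{representable} if $e:X\to(TX,\hat a\cdot m)$ has a left adjoint in
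$\Cat$. Written out, this asks for a map $\alpha:TX\to X$ with
\begin{equation}\label{eq:repr}
 \alpha\cdot\hat a\cdot m\le a\cdot T\alpha,\qquad
 e\cdot\alpha\le\hat a,\qquad
 1_X\le a_0\cdot\alpha\cdot e.
\end{equation}
These inequalities say that $\alpha$ is a $\Tth$-functor, that
$1\preceq e\cdot\alpha$, and that $\alpha\cdot e\preceq 1$. If $X$ and $Y$ are
representable by means of $\alpha$ and $\beta$, a $\Tth$-functor $f:X\to Y$ is
a \emph{pseudo-homomorphism} if $f\cdot\alpha\simeq\beta\cdot Tf$. These
objects and morphisms, with the preorder $\preceq$, form the 2-category
$\Repr$.

\section{Lower semicontinuous relations}\label{sect:lsc}

For a relation $r:Z\relto X$ from a set to a $\Tth$-category, we put
\[
 r^\sharp=a\cdot Tr:TZ\relto X
 \qquad\text{and}\qquad
 \cl{r}=r^\sharp\cdot e:Z\relto X.
\]
Both operations are monotone, $1_X^\sharp=a$ and $\cl{1_X}=a_0$. We call
$\cl{r}$ the \emph{closure} of $r$, and say that $r$ is \emph{closed-valued}
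if $\cl{r}=r$.

\begin{lemma}\label{lem:closure}
Let $X$ be a $\Tth$-category, and let $r:Z\relto X$ and $t:W\relto Z$ be
relations.
\begin{enumerate}
\item $(r\cdot t)^\sharp=r^\sharp\cdot Tt$. Moreover,
$\cl{r}\cdot t\le\cl{r\cdot t}$, with equality if $t$ is a map.
\item $r^{\sharp\sharp}\le r^\sharp\cdot m$, with equality if $X$ is
core-compact.
\item $r\le a_0\cdot r\le\cl{r}$ and $(\cl{r})^\sharp=r^\sharp=\cl{r^\sharp}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from functoriality of $T$ and from
$e\cdot t\le Tt\cdot e$, which is an equality for maps. For (2),
\[
 r^{\sharp\sharp}=a\cdot Ta\cdot TTr\le a\cdot m\cdot TTr=a\cdot Tr\cdot m.
\]
For (3), we have $r\le a\cdot e\cdot r\le a\cdot Tr\cdot e$. Hence
$(\cl{r})^\sharp=r^{\sharp\sharp}\cdot Te_Z$ and
$\cl{r^\sharp}=r^{\sharp\sharp}\cdot e_{TZ}$ both lie above $r^\sharp$. They
lie below $r^\sharp$ by (2), since $m\cdot Te_Z=1=m\cdot e_{TZ}$.
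\end{proof}

Thus $r\mapsto\cl{r}$ is a closure operator, every $r^\sharp$ is
closed-valued, and $a_0\cdot r=r$ for closed-valued $r$. For a map $f$ into
$X$ we have $\cl{f}=a_0\cdot f$, and so
\begin{equation}\label{eq:order}
 f\preceq g\iff\cl{g}\le\cl{f}.
\end{equation}

\begin{definition}
A relation $r:X\relto Y$ between $\Tth$-categories is \emph{lower
semicontinuous}, or \emph{lsc}, if $r\cdot a\le r^\sharp$.
\end{definition}

In particular, the lsc maps are precisely the $\Tth$-functors.

\begin{example}
For the ultrafilter monad and $\V=2$, a relation $r:X\relto Y$ is a set-valued
map between topological spaces. Here $r^\sharp(\mathfrak{x},y)$ holds when
$\{x\mid r(x)\cap U\neq\varnothing\}\in\mathfrak{x}$ for every open $U\ni y$.
Hence $\cl{r}(x)$ is the closure of $r(x)$, and lower semicontinuity has its
usual meaning.
\end{example}

\begin{lemma}\label{lem:lsc}
If $r:X\relto Y$ and $s:Y\relto Z$ are lsc, then so are $s\cdot r$ and
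$\cl{s}$, and $\cl{s}\cdot\cl{r}$ has the same closure as $s\cdot r$.
\end{lemma}
\begin{proof}
The three claims follow, in turn, from
\begin{gather*}
 s\cdot r\cdot a\le s\cdot b\cdot Tr\le s^\sharp\cdot Tr=(s\cdot r)^\sharp,\\
 \cl{s}\cdot b\le\cl{s\cdot b}\le\cl{s^\sharp}=s^\sharp=(\cl{s})^\sharp,\\
 s\cdot r\le\cl{s}\cdot\cl{r}=\cl{s}\cdot b\cdot Tr\cdot e
 \le s^\sharp\cdot Tr\cdot e=\cl{s\cdot r}.\qedhere
\end{gather*}
\end{proof}

Consequently there is a category $\Lsc$ whose objects are the
$\Tth$-categories and whose morphisms are the classes $[r]$ of lsc relations
with the same closure, composed by $[s]\cdot[r]=[s\cdot r]$. Each class $[r]$
has exactly one closed-valued member, namely $\cl{r}$. We have a functor
\[
 J:\Cat\to\Lsc,\qquad X\mapsto X,\quad f\mapsto[f].
\]

\section{The Vietoris monad}\label{sect:monad}

For a $\Tth$-category $X$, let $VX$ be the set of closed-valued relations
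$\varphi:1\relto X$, viewed as functions $X\to\V$, and let
\[
 \eps=\eps_X:VX\relto X,\qquad\eps(\varphi,x)=\varphi(x).
\]
Closure is computed value by value, since $\cl{r}\cdot z=\cl{r\cdot z}$ for
every point $z:1\to Z$. Therefore \emph{$f\mapsto\eps\cdot f$ is a bijection
between maps $Z\to VX$ and closed-valued relations $Z\relto X$}. In particular
$\cl{\eps}=\eps$, and there is a unique map $\mu:TVX\to VX$ with
$\eps\cdot\mu=\eps^\sharp$. We equip $VX$ with the relation
\[
 c:TVX\relto VX,\qquad
 c(\mathfrak{p},\varphi)=\bigwedge_{x\in X}
 \hom(\varphi(x),\eps^\sharp(\mathfrak{p},x)).
\]
For every relation $t:Z\relto VX$ and every map $p:Z\to TVX$,
\begin{equation}\label{eq:key}
 t\le c\cdot p\iff\eps\cdot t\le\eps^\sharp\cdot p,
\end{equation}
since both sides say that
$t(z,\varphi)\otimes\varphi(x)\le\eps^\sharp(p(z),x)$ for all $z$, $\varphi$
and $x$.

\begin{proposition}\label{prop:univ}
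The pair $(VX,c)$ is a $\Tth$-category and $\eps$ is lsc. Furthermore:
\begin{enumerate}
\item A map $f:Y\to VX$ from a $\Tth$-category is a $\Tth$-functor if and only
if $\eps\cdot f$ is lsc.
\item Maps $f,g:Z\to VX$ satisfy $f\preceq g$ if and only if
$\eps\cdot g\le\eps\cdot f$.
\end{enumerate}
\end{proposition}
\begin{proof}
We apply \eqref{eq:key} throughout. From $c\le c$ we get
$\eps\cdot c\le\eps^\sharp$, and from $\eps=\eps^\sharp\cdot e$ we get
$1\le c\cdot e$. The inequality $c\cdot Tc\le c\cdot m$ follows from
\[
 \eps\cdot c\cdot Tc\le\eps^\sharp\cdot Tc=(\eps\cdot c)^\sharp
 \le\eps^{\sharp\sharp}\le\eps^\sharp\cdot m.
\]
Finally,
\begin{gather*}
 f\cdot b\le c\cdot Tf\iff
 \eps\cdot f\cdot b\le\eps^\sharp\cdot Tf=(\eps\cdot f)^\sharp,\\
 g\le c\cdot e\cdot f\iff
 \eps\cdot g\le\eps^\sharp\cdot e\cdot f=\eps\cdot f.\qedhere
\end{gather*}
\end{proof}

\begin{corollary}\label{cor:adj}
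The functor $J$ has a right adjoint which sends $X$ to $VX$, with counit
$[\eps_X]$.
\end{corollary}
\begin{proof}
Let $[r]:Y\to X$ be a morphism of $\Lsc$. A $\Tth$-functor $f:Y\to VX$
satisfies $[\eps]\cdot Jf=[r]$ precisely when $\eps\cdot f=\cl{r}$. Exactly
one map $f$ solves this equation, and it is a $\Tth$-functor because $\cl{r}$
is lsc. Hence $[\eps]$ is a universal arrow from $J$ to $X$.
\end{proof}

Let $\mV=(V,h,w)$ be the monad on $\Cat$ induced by this adjunction. By
construction, its action on a $\Tth$-functor $f:X\to Y$, its unit and its
multiplication are determined by
\begin{equation}\label{eq:monad}
 \eps_Y\cdot Vf=\cl{f\cdot\eps_X},\qquad
 \eps_X\cdot h_X=a_0,\qquad
 \eps_X\cdot w_X=\cl{\eps_X\cdot\eps_{VX}}.
\end{equation}

\begin{proposition}\label{prop:KZ}
The monad $\mV$ is of Kock-Z\"oberlein type.
\end{proposition}
\begin{proof}
If $f\preceq g$, then $\cl{g\cdot\eps}\le\cl{f\cdot\eps}$ by \eqref{eq:order}
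and Lemma~\ref{lem:lsc}, that is, $Vf\preceq Vg$. Next,
$\eps\cdot h_X\cdot\eps=a_0\cdot\eps\le\eps^\sharp\cdot e$ gives
$h_X\cdot\eps\le c_0$ by \eqref{eq:key}. As $c_0$ is closed-valued,
\[
 \eps_{VX}\cdot Vh_X=\cl{h_X\cdot\eps}\le c_0=\eps_{VX}\cdot h_{VX},
\]
so that $h_{VX}\preceq Vh_X$ for every $X$. The rest is the standard argument
(compare \citep{Koc95}). By naturality,
\[
 h_{VX}\cdot w_X=Vw_X\cdot h_{VVX}\preceq Vw_X\cdot Vh_{VX}=1
 =w_{VX}\cdot Vh_{VX}\preceq w_{VX}\cdot VVh_X=Vh_X\cdot w_X.
\]
Together with $w_X\cdot h_{VX}=1=w_X\cdot Vh_X$, this gives
$h_{VX}\dashv w_X\dashv Vh_X$.
\end{proof}

We now check that we have obtained the intended monad. This is a comparison of
definitions, and no later argument depends on it.

\begin{proposition}\label{prop:same}
If $T1=1$, then $\mV$ is the monad defined in
\textup{\citep[Section~4]{Hof14}}.
\end{proposition}
\begin{proof}
The elements of the $\Tth$-graph $\V^X$ are the functions $\varphi:X\to\V$
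with $\xi_X(\varphi)(\mathfrak{x})\otimes a(\mathfrak{x},x)\le\varphi(x)$ for
all $\mathfrak{x}$ and $x$. By \eqref{eq:ext}, this means
$\cl{\varphi}\le\varphi$, that is, $\varphi\in VX$. The structure of $\V^X$ is
\[
 d(\mathfrak{p},\varphi)
 =\bigwedge_{x,\mathfrak{q}}\hom\bigl(a(T\pi_2(\mathfrak{q}),x),
 \hom(\xi_{VX\times X}(\eps)(\mathfrak{q}),\varphi(x))\bigr)
 =\bigwedge_{x}\hom(\eps^\sharp(\mathfrak{p},x),\varphi(x)),
\]
where $\mathfrak{q}$ runs through the elements of $T(VX\times X)$ with
$T\pi_1(\mathfrak{q})=\mathfrak{p}$. The second equality holds by
\eqref{eq:ext}, since $\hom(-,v)$ turns suprema into infima. Hence
$d_0(\psi,\varphi)=\bigwedge_x\hom(\psi(x),\varphi(x))$ and $d=d_0\cdot\mu$.
The structure of $(\V^X)^\op$ is by definition $d_0^\circ\cdot\mu$, which is
$c$.

Identifying $T1$ with $1$, the functor, unit and multiplication of
\citep{Hof14} are given by
\[
 \varphi\mapsto b\cdot Tf\cdot T\varphi,\qquad
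 x\mapsto a_0(x,-),\qquad
 \Phi\mapsto h_X^\circ\cdot c\cdot T\Phi,
\]
for closed-valued relations $\varphi:1\relto X$ and $\Phi:1\relto VX$. The
first two visibly agree with \eqref{eq:monad}. So does the third, because
$h_X^\circ\cdot c=\eps^\sharp$. Indeed, by \eqref{eq:key} and
$a_0\cdot\eps^\sharp=\eps^\sharp$,
\[
 t\le h_X^\circ\cdot c\iff h_X\cdot t\le c\iff a_0\cdot t\le\eps^\sharp
 \iff t\le\eps^\sharp.\qedhere
\]
\end{proof}

\section{Representable $\Tth$-categories}\label{sect:repr}

We first reduce representability to a single equation.

\begin{lemma}\label{lem:repr}
Let $X$ be a $\Tth$-category. A map $\alpha:TX\to X$ satisfies \eqref{eq:repr}
if and only if $a\cdot T\alpha=a\cdot m$. In this case $a=a_0\cdot\alpha$ and
$X$ is core-compact.
\end{lemma}
\begin{proof}
We use three facts: $e\cdot a\le Ta\cdot e_{TX}\le\hat a$, since
$e_{TX}\le m^\circ$; $a\cdot\hat a\le a\cdot m\cdot m^\circ\le a$; and
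$a_0\cdot a=a$, since $a=1_X^\sharp$ is closed-valued. Assume \eqref{eq:repr}.
Then $\alpha\le a\cdot e\cdot\alpha\le a\cdot\hat a\le a$, and therefore
\[
 a\cdot T\alpha\le a\cdot Ta\le a\cdot m
 \le a_0\cdot\alpha\cdot e\cdot a\cdot m
 \le a_0\cdot\alpha\cdot\hat a\cdot m
 \le a_0\cdot a\cdot T\alpha=a\cdot T\alpha.
\]
This proves the equation and core-compactness. Conversely, assume
$a\cdot T\alpha=a\cdot m$. Composing with $e_{TX}$ gives $a_0\cdot\alpha=a$,
hence $\alpha\le a$, and so
\[
 \alpha\cdot\hat a\cdot m\le a\cdot m=a\cdot T\alpha,\qquad
 e\cdot\alpha\le e\cdot a\le\hat a,\qquad
 1_X\le a\cdot e=a_0\cdot\alpha\cdot e.\qedhere
\]
\end{proof}

\begin{definition}
A relation $r:X\relto Y$ between $\Tth$-categories is \emph{exact} if it is
closed-valued and $r\cdot a=r^\sharp$.
\end{definition}

Every closed-valued lsc relation $r$ satisfies $r\cdot a_0=r$, because
$r\le r\cdot a\cdot e\le r^\sharp\cdot e=r$. If $X$ is representable, it
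follows that $r\cdot a=r\cdot\alpha$. Hence, for such $r$ and $X$,
\begin{equation}\label{eq:exact}
 r\text{ is exact}\iff r\cdot\alpha=r^\sharp.
\end{equation}

\begin{lemma}\label{lem:exact}
The relation $a_0$ is exact, and composites of exact relations are exact. A
$\Tth$-functor $f:X\to Y$ between representable $\Tth$-categories is a
pseudo-homomorphism if and only if $\cl{f}$ is exact.
\end{lemma}
\begin{proof}
We have $a_0=\cl{1_X}$ and $a_0\cdot a=a=a_0^\sharp$. For exact $r:X\relto Y$
and $s:Y\relto Z$,
\[
 s\cdot r\cdot a=s\cdot b\cdot Tr=s^\sharp\cdot Tr=(s\cdot r)^\sharp,
\]
and composing with $e$ gives $\cl{s\cdot r}=s\cdot r\cdot a_0=s\cdot r$. The
last claim follows from \eqref{eq:order} and \eqref{eq:exact}, since
$\cl{f}\cdot\alpha=\cl{f\cdot\alpha}$ and
$(\cl{f})^\sharp=b\cdot Tf=b_0\cdot\beta\cdot Tf=\cl{\beta\cdot Tf}$.
\end{proof}

Hence the representable $\Tth$-categories and the classes $[r]$ with $\cl{r}$
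exact form a subcategory $\Ex$ of $\Lsc$, and $J$ restricts to a functor
$\Repr\to\Ex$.

\begin{proposition}\label{prop:univrepr}
Let $X$ and $Y$ be representable $\Tth$-categories. Then $VX$ is
representable, and a $\Tth$-functor $f:Y\to VX$ is a pseudo-homomorphism if
and only if $\eps\cdot f$ is exact. In particular, $\eps$ is exact.
\end{proposition}
\begin{proof}
Since $X$ is core-compact, Lemma~\ref{lem:closure} gives
\[
 \eps^\sharp\cdot T\mu=(\eps\cdot\mu)^\sharp=\eps^{\sharp\sharp}
 =\eps^\sharp\cdot m.
\]
Hence $c\cdot T\mu=c\cdot m$ by \eqref{eq:key}, and $VX$ is representable by
means of $\mu$ by Lemma~\ref{lem:repr}. By Proposition~\ref{prop:univ}(2),
$f\cdot\beta\simeq\mu\cdot Tf$ holds precisely when $\eps\cdot f\cdot\beta$
equals $\eps\cdot\mu\cdot Tf=(\eps\cdot f)^\sharp$. By \eqref{eq:exact}, this
says that $\eps\cdot f$ is exact. For the last claim, take $f=1_{VX}$.
\end{proof}

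We have arrived at the main result.

\begin{theorem}\label{thm:main}
For every strict topological theory $\Tth$, the formulas \eqref{eq:monad}
define a monad $\mV=(V,h,w)$ of Kock-Z\"oberlein type on $\Cat$, which
restricts to a monad of Kock-Z\"oberlein type on $\Repr$. If $T1=1$, it is the
enriched Vietoris monad $X\mapsto(\V^X)^\op$ of \textup{\citep{Hof14}}.
\end{theorem}
\begin{proof}
In view of Corollary~\ref{cor:adj} and Propositions~\ref{prop:KZ}
and~\ref{prop:same}, only the restriction remains. Let $X$ be representable.
By Proposition~\ref{prop:univrepr}, $[\eps]:VX\to X$ belongs to $\Ex$, and for
each $[r]:Y\to X$ in $\Ex$ the unique $\Tth$-functor $f$ with
$\eps\cdot f=\cl{r}$ is a pseudo-homomorphism. Thus $[\eps]$ is also a
universal arrow for $J:\Repr\to\Ex$, and the induced monad on $\Repr$ is again
given by \eqref{eq:monad}. It is of Kock-Z\"oberlein type because $\Repr$
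inherits $\preceq$ from $\Cat$.
\end{proof}

\begin{example}
The theorem covers the word monad, for which $T1\neq 1$. For $\V=2$, an
ordered monoid $X$ is a representable $\Tth$-category, $VX$ consists of its
up-sets, and $\mu(A_1,\dots,A_n)$ is the up-closure of the product
$A_1\cdots A_n$. This is the order-theoretic form of Day convolution.
\end{example}

\section{The Kleisli categories}\label{sect:Kleisli}

If a left adjoint is the identity on objects, then its codomain is isomorphic
to the Kleisli category of the induced monad. The construction therefore
gives the following result, whose second part recovers
\citep[Theorem~8.5]{Hof14}.

\begin{corollary}
The Kleisli category of $\mV$ on $\Cat$ is isomorphic to $\Lsc$. The Kleisli
category of $\mV$ on $\Repr$ is isomorphic to the category of representable
$\Tth$-categories and relations $r:X\relto Y$ with
\[
 r\cdot a_0=r=b_0\cdot r\qquad\text{and}\qquad r\cdot a=b\cdot Tr,
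\]
under relational composition.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:exact}, $\Ex$ is isomorphic to the category of representable
$\Tth$-categories and exact relations under relational composition. We have
seen that exact relations satisfy the displayed equations. Conversely, these
equations give $r\cdot a=r^\sharp$ and $\cl{r}=r\cdot a\cdot e=r$.
\end{proof}

\end{document}
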